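# Uniqueness and global attraction of the self-similar profile for coagulation with injection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira, Franco and Velázquez constructed self-similar solutions of Smoluchowski's equation with a constant flux of mass from the origin, and conjectured that these describe the long-time behaviour of coagulation with a source. We prove this for the Brownian kernel $(x^{1/3}+y^{1/3})(x^{-1/3}+y^{-1/3})$: the profile is unique and attracts every solution of finite initial mass. The result holds for $(x^a+y^a)(x^{-a}+y^{-a})$ in the whole range $0<a<1/2$ in which a profile exists, and for a class of kernels containing sum and product kernels. For the Brownian family we also prove convergence to a unique steady state and the predicted $x^{-3/2}$ law at intermediate sizes. The main tool is a contraction property in a weighted $L^2$ norm of the Bernstein transform.

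## 1. Introduction

### Setting

We study
$$\partial_tf=\tfrac12\int_0^xK(x-y,y)f(x-y)f(y)\,dy-f(x)\int_0^\infty K(x,y)f(y)\,dy+\eta ,$$
allowing also a flux $j\ge0$ of mass from $x=0$. As in [FFV], the kernel is continuous, symmetric and homogeneous of degree $\gamma$, with
$$0<c_1\le \frac{K(x,y)}{x^{\gamma+\lambda}y^{-\lambda}+x^{-\lambda}y^{\gamma+\lambda}}\le c_2,\qquad \gamma<1,\quad|\gamma+2\lambda|<1. \tag{1}$$
All measures are Radon measures on $(0,\infty)$. Put
$$\kappa=\frac{1+\gamma}2,\qquad \beta=\frac2{1-\gamma},\qquad J_f(z)=\iint_{x\le z<x+y}xK(x,y)f(dx)f(dy).$$

A *source* is a pair $(j,\eta)$ with $j\ge0$ and $\eta\ge0$, normalised by $j+\int x\,\eta(dx)=1$. The *pure flux* is the source $(1,0)$.

A *solution* is a measurable family $(f_t)_{t\ge0}$ of nonnegative measures with $M:=\int xf_0<\infty$ such that, for every $t$ and almost every $z$,
$$\int_{(0,z]}xf_t+\int_0^tJ_{f_r}(z)\,dr=\int_{(0,z]}xf_0+t\Big(j+\int_{(0,z]}x\,\eta\Big). \tag{2}$$
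This is the weak formulation with test function $x\mathbf 1_{x\le z}$, as in [FV]. It includes the discrete equation with monomer input.

A *stationary solution* is a measure $f\ge0$ with $J_f(z)=j+\int_{(0,z]}x\,\eta$ almost everywhere. A *profile* is a function $\phi\ge0$ with $\int x\phi=1$ and
$$J_\phi(z)=1-\int_0^zx\phi\,dx+\beta z^2\phi(z)\quad\text{a.e.} \tag{3}$$

### Previous results

The main theorem of [FFV] states that a profile exists under (1). The profile constructed there is comparable on average to $x^{-(3+\gamma)/2}$ near zero and decays exponentially. We use only its existence.

Uniqueness is left open in [FFV], both for profiles and for the pure flux problem. Following the formal and numerical work [DKW], Section 2 of [FFV] predicts three regimes as $t\to\infty$:

- a steady state for $x$ of order one;
- a power law for $1\ll x\ll t^\beta$;
- the profile for $x$ of order $t^\beta$.

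Stationary solutions were constructed in [FLNV1, L2]. Ferreira and Vuoksenmaa [FV] constructed pure flux solutions with general initial data. For the **constant kernel** and zero initial data they proved uniqueness and convergence to the stationary power law. Convergence to a steady state with a source is also known for the constant kernel [D]. I know of no non-constant kernel satisfying (1) for which uniqueness of the profile, or convergence to it, has been proved. For some kernels satisfying (1), stationary pure flux solutions are not unique [FLNV2].

For the different problem without injection, there are results for solvable kernels [MP, CLT], for small perturbations of the constant kernel [NTV, CT], and for profiles with inverse power kernels [L1]. None covers the Brownian kernel.

### New results

We treat two classes of kernels.

**(B)** The Brownian family $K=(x^a+y^a)(x^{-a}+y^{-a})$ with $0<a<1/2$. Here $\gamma=0$.

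**(H)** Kernels satisfying (1) with $K(x,1)=\Psi(x^a)$, where $\Psi$ is holomorphic with $\operatorname{Re}\Psi\ge0$ on the right half-plane, $0<a\le1/3$, and $-1<\gamma<1-2a$.

Class (H) contains $x^by^c+x^cy^b$ whenever $|b|,|c|\le a\le 1/3$ and $b+c<1-2a$, and positive combinations of such kernels with the same $a$ and $\gamma$. Examples are:

- $(xy)^{\gamma/2}$ for $-2/3\le\gamma<1/2$;
- $x^\gamma+y^\gamma$ for $-1/3\le\gamma<1/3$;
- $(x^b+y^b)(x^{-c}+y^{-c})$ for $0<b,c\le1/3$.

Write $e_p(x)=1-e^{-px}$ and
$$\mathcal Bf(p)=\int e_p\,df,\qquad [f]=\sup_{p>0}p^{-\kappa}\mathcal Bf(p),\qquad d(f,g)^2=\int_0^\infty(\mathcal Bf-\mathcal Bg)^2p^{a-3}dp .$$
Note that $[f]\le\int x^\kappa f$. Define the dilation $D_R$ by $\int\varphi\,d(D_Rf)=R^\kappa\int\varphi(x/R)f(dx)$. The rescaled solution is $\tilde f_t=D_{t^\beta}f_t$. In terms of densities, it is $t^{(3+\gamma)/(1-\gamma)}f_t(t^\beta x)$.

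**Theorem 1.** *Let $K$ be of class (B) or (H).*

1. *There is exactly one profile $\phi$. The only solution with pure flux and $f_0=0$ is $F_t=D_{t^{-\beta}}\phi$.*
2. *If $f,g$ are solutions with the same source and $[f_0],[g_0]<\infty$, then $d(f_t,g_t)$ is finite and nonincreasing.*
3. *For every source and every solution, $d(\tilde f_t,\phi)\to0$ as $t\to\infty$, and $x\tilde f_t\to x\phi$ against bounded continuous functions. If $\int x^2\eta<\infty$, then*
$$d(\tilde f_t,\phi)\le C\,t^{-\frac12+\frac a{1-\gamma}}\qquad(t\ge1).$$

For the classical Brownian kernel the rate is $t^{-1/6}$.

**Theorem 2.** *Let $K$ be of class (B), and put*
$$c_*=\Big[4\pi\Big(1+\frac1{(1-4a^2)\cos\pi a}\Big)\Big]^{-1/2}.$$

1. *Each source has exactly one stationary solution $f_\infty$. For the pure flux it is $f_*=c_*x^{-3/2}$.*
2. *Every solution converges vaguely to $f_\infty$ as $t\to\infty$.*
3. *We have $\int_{(0,z]}x\,g(dx)\sim2c_*\sqrt z$ in each of the following cases: $g=\phi$ and $z\to0$; $g=f_\infty$ and $z\to\infty$; $g=f_t$ for any solution, with $z\to\infty$ and $z/t^2\to0$.*

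Thus all three predicted regimes hold for the Brownian family. The condition $a<1/2$ is sharp, since no profile exists for $a\ge1/2$ (end of Section 5). Convergence is in the weak sense, which is unavoidable for discrete solutions. We make no uniqueness claim for the other kernels satisfying (1).

The use of the Bernstein transform follows [MP]. Contraction in weighted supremum norms of such transforms was proved for solvable kernels in [CLT]. Here the transformed equation is nonlocal, and the new ingredient is the quadratic inequality of Section 3.

## 2. The transformed equation and a priori bounds

In this section we assume only (1) and $\gamma>-1$, so that $0<\kappa<1$. Put
$$Q(f,g)(p)=\tfrac12\iint K(x,y)e_p(x)e_p(y)f(dx)g(dy),\qquad S(p)=jp+\mathcal B\eta(p).$$
Then $0\le S(p)\le p$, and $S(p)/p\to1$ as $p\to0$.

The function $k_p(z)=\int_0^pqe^{-qz}dq$ satisfies $x\int_x^\infty k_p=e_p(x)$ and $\int_0^\infty k_p=p$. Since $e_p(x)+e_p(y)-e_p(x+y)=e_p(x)e_p(y)$, Tonelli's theorem and symmetrisation give
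$$\int_0^\infty k_pJ_f\,dz=Q(f,f)(p). \tag{4}$$
Integrating (2) against $k_p$ shows that $B_t=\mathcal Bf_t$ satisfies
$$B_t(p)+\int_0^tQ(f_r,f_r)(p)\,dr=B_0(p)+tS(p). \tag{5}$$
By (2), $\int xf_t\le M+t$, so $B_t(p)\le(M+t)p$. By uniqueness of Laplace transforms, $\mathcal Bf$ determines $f$, and $f$ is stationary if and only if $Q(f,f)=S$.

**Scaling.** We have
$$\mathcal BD_Rf(p)=R^\kappa\mathcal Bf(p/R),\qquad [D_Rf]=[f],\qquad J_{D_Rf}(z)=J_f(Rz).$$
If $f$ is a solution, so is $t\mapsto D_Rf_{R^{1-\kappa}t}$, with $S$ replaced by $S_R(p)=RS(p/R)$.

If $\phi$ is a profile, then $F_t=D_{t^{-\beta}}\phi$ with $F_0=0$ is a pure flux solution. Indeed, with $\zeta=zt^{-\beta}$ we have $\int_0^zxF_t=t\int_0^\zeta x\phi$. This is locally absolutely continuous in $t>0$ and tends to zero with $t$. By (3), its derivative is $1-J_\phi(\zeta)=1-J_{F_t}(z)$.

**Lemma 3.** *For nonnegative measures with $[f],[g]\le N$ we have $Q(f,g)(p)\le CN^2p$.*

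*Every nonnegative sequence with $[f_n]\le N$ has a vaguely convergent subsequence. If such a sequence converges vaguely to $f$, then $\mathcal Bf_n\to\mathcal Bf$ and $Q(f_n,f_n)\to Q(f,f)$ pointwise. If also $f(\{1\})=0$, then $\int_{(0,1]}xf_n\to\int_{(0,1]}xf$.*

*Proof.* We have $f([r,2r])\le2\mathcal Bf(1/r)\le2Nr^{-\kappa}$. Each $b\in\{0,\gamma+\lambda,-\lambda\}$ satisfies $0<\kappa-b<1$. Summing over dyadic intervals gives
$$\int x^b\min(px,1)\,f(dx)\le CNp^{\kappa-b}.$$
For fixed $p$, the contribution of $x\notin[1/L,L]$ tends to zero as $L\to\infty$, uniformly in $f$. All the claims follow from these bounds and (1). ∎

**Lemma 4.** *There is $N_0=N_0(K)$ such that every solution satisfies $\sup_t[f_t]\le\max([f_0],N_0)$. Moreover $[f_1]<\infty$, even if $[f_0]=\infty$.*

*Proof.* Let $c_0=2^{1+\kappa}-1-3^\kappa>0$ and $N_0^2=4/(c_1c_0^2)$. For the first claim, let $N(t)$ be a constant larger than $\max([f_0],N_0)$, and fix any $T$. For the second, let $N(t)^2=(M+3)N_0^2/t$ and $T=1$. It suffices to show, for every $\varepsilon>0$, that
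$$B_t(p)<U_t(p):=N(t)p^\kappa+\varepsilon p\qquad(0<t\le T,\ p>0).$$

The function $B$ is separately continuous and monotone in $p$, hence jointly continuous. The inequality holds for small $p$ because $B_t(p)\le(M+T)p$. It holds for large $p$ by Dini's theorem, because $B_t(p)/p$ decreases to $0$. On the remaining compact set of $p$ it holds for small $t$. So if it fails, there is a first contact, at a time $t_0>0$ and a point $p=2q$.

Consider the continuous function
$$\Delta(t)=2B_t(2q)-B_t(q)-B_t(3q)=\int e^{-qx}e_q(x)^2f_t(dx).$$
The contact gives $\Delta(t_0)\ge c_0N(t_0)q^\kappa$. Now $K\ge2c_1(xy)^{\gamma/2}$ and $e^{-v}(1-e^{-v})\le\min(v,1/v)\le v^{\gamma/2}$. Hence
$$Q(f_t,f_t)(2q)\ge c_1\Big(\int x^{\gamma/2}e_{2q}\,df_t\Big)^2\ge c_1q^{-\gamma}\Delta(t)^2 .$$
By (5), $\partial_tB_t(2q)\le2q\,(1-N(t_0)^2/N_0^2)$ for almost every $t$ near $t_0$.

In the first case this bound is negative and $\partial_tU=0$. In the second it is at most $-2q(M+2)/t_0$, whereas
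$$\partial_tU_{t_0}(2q)\ge-B_{t_0}(2q)/(2t_0)\ge-q(M+1)/t_0 .$$
In both cases $B_t(2q)-U_t(2q)$ is strictly decreasing near $t_0$. This contradicts first contact. ∎

## 3. The key inequality

Write $\langle u\rangle=\int_0^\infty u(p)\,dp/p$ and $\partial=p\,d/dp$. For a signed measure $\mu$, a weight $w(p)>0$ and $y>0$, define
$$I_y(\mu)=\big\langle w\,e_p(y)\;\mathcal B\mu\;\mathcal B[K(\cdot,y)\mu]\big\rangle .$$

**Proposition 5.** *Assume $I_y(|\mu|)<\infty$.*

*In class (H), with $w=p^{a-2}$, we have $I_y(\mu)\ge0$.*

*In class (B) there is $\delta=\delta(a)\in(0,\frac12-a]$ with the following property. If $w$ is locally Lipschitz and $\frac32-\delta\le-\partial w/w\le2-a$ almost everywhere, then*
$$I_y(\mu)\ge\tfrac17\big\langle w\,e_p(y)(\mathcal B\mu)^2\big\rangle .$$

The rest of this section is the proof. By dominated convergence we may assume that $\mu$ has compact support in $(0,\infty)$. By homogeneity we may take $y=1$, since the conditions on $\partial w/w$ are invariant under dilation.

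### 3.1 Three identities

Put
$$h=\mathcal B\mu,\quad h_\pm=\mathcal B[x^{\pm a}\mu],\quad W=(1-e^{-p})w,\quad \ell=\frac p{e^p-1},\quad s=-\frac{\partial w}w,\quad\tau=s-\ell .$$
Then $\partial W=-\tau W$ and $|h|+|\partial h|\le C\min(p,1)$. In both classes $1+a\le s\le2-a$. Hence $a\le\tau\le2-a$, with $W=O(p^{a-1})$ at zero and $W=O(p^{-1-a})$ at infinity.

For $b=a$ or $b=-a$, and $n\ge1$, define
$$\omega=p^bW,\qquad\xi=\frac{\tau+b}2\in[0,1],$$
$$A=p^{-b}\int_0^ph(q)q^{b-1}dq,\qquad G_n=p^{n-b}\int_p^\infty h(q)q^{b-1-n}dq .$$
Then $\partial A=h-bA$ and $\partial G_n=(n-b)G_n-h$.

The functions $A$ and $nG_n$ are $O(\min(p,1))$ uniformly in $n$, except that $G_1=O(\min(p^{1-a},1))$ when $b=a$. So $\omega$ times a product of any two of $h,A,nG_n$ is $O(\min(p,1/p))$. Integrating the derivatives of $\omega A^2$, $\omega G_n^2$ and $\omega(A+G_n)^2$ therefore produces no boundary terms, and gives
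$$\langle\omega hA\rangle=\langle\omega\xi A^2\rangle,\qquad\langle\omega hG_n\rangle=\langle\omega(n-\xi)G_n^2\rangle, \tag{6}$$
$$\big\langle\omega(A+G_n)\big((n-\xi)G_n-\xi A\big)\big\rangle=0. \tag{7}$$

Let $\rho_n=(1-b)(2-b)\cdots(n-b)/n!=O(n^{-b})$ be the Taylor coefficients of $(1-u)^{b-1}$. Euler's beta integral and analytic continuation in $z$ give
$$\sum_{n\ge0}\frac{\rho_n}{n+z}=\operatorname{Beta}(z,b):=\frac{\Gamma(z)\Gamma(b)}{\Gamma(z+b)}\qquad(b>0,\ z\ne0,-1,\dots). \tag{8}$$
The difference of (8) at two values of $z$ remains valid for $-1<b<0$, by analytic continuation in $b$.

### 3.2 The negative power

Take $b=a$. From $x^{-a}=\Gamma(a)^{-1}\int_0^\infty e^{-qx}q^{a-1}dq$ and $e^{-qx}e_p=e_{p+q}-e_q$ we get
$$\Gamma(a)h_-(p)=-\int_0^ph(q)q^{a-1}dq+\int_p^\infty h(q)\big[(q-p)^{a-1}-q^{a-1}\big]dq=p^a\Big(-A+\sum_{n\ge1}\rho_nG_n\Big).$$
Since $\sum\rho_n/n<\infty$, we may integrate term by term. By (6),
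$$\Gamma(a)\langle Whh_-\rangle=-\langle\omega\xi A^2\rangle+\sum_{n\ge1}\rho_nP_n,\qquad P_n:=\langle\omega(n-\xi)G_n^2\rangle\ge0. \tag{9}$$
For $n\ge2$ and a constant $\theta\in(0,1)$, subtract $\theta$ times (7) from $P_n$:
$$P_n=\big\langle\omega\big[(1-\theta)(n-\xi)G_n^2-\theta(n-2\xi)AG_n+\theta\xi A^2\big]\big\rangle .$$
Completing the square in $G_n$ gives
$$P_n\ge\langle\omega\Lambda_n(\xi)A^2\rangle,\qquad\Lambda_n(\xi)=\theta\xi-\frac{\theta^2(n-2\xi)^2}{4(1-\theta)(n-\xi)} . \tag{10}$$
The function $\Lambda_n$ is concave on $[0,1]$.

### 3.3 Class (H)

Here $s=2-a$, so $\xi=1-\ell/2\in[\frac12,1]$. Choose $\theta=1/n$. Then
$$\Lambda_n(\tfrac12)=\frac1{2(2n-1)},\qquad\Lambda_n(1)=\frac1n-\frac{(n-2)^2}{4n(n-1)^2}\ge\frac3{4n}\ge\frac1{2n-1}.$$
By concavity, $\Lambda_n(\xi)\ge\xi/(2n-1)$ on $[\frac12,1]$. So (9) gives $\langle Whh_-\rangle\ge0$ provided that $\sum_{n\ge2}\rho_n/(2n-1)\ge1$.

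Each $\rho_n$ decreases in $a$, so it is enough to check this at $a=1/3$. There (8) gives
$$\sum_{n\ge2}\frac{\rho_n}{2n-1}=\tfrac12\operatorname{Beta}(-\tfrac12,\tfrac13)+1-\tfrac23=\tfrac16\operatorname{Beta}(\tfrac12,\tfrac13)+\tfrac13\ge1 .$$
The last step holds because $u^{-1/2}(1-u)^{-2/3}\ge u^{-1/2}+(1-u)^{-2/3}-1$, and the right side has integral $4$ over $(0,1)$.

Let $\mathcal G(x,x')=\langle We_p(x)e_p(x')\rangle$. We have shown that the kernel $(x^{-a}+x'^{-a})\mathcal G$ is positive semidefinite. Multiplying by $(xx')^a$, so is $(x^a+x'^a)\mathcal G$.

By Pick's theorem, $(\Psi(z)+\overline{\Psi(z')})/(z+\overline{z'})$ is positive semidefinite on the right half-plane whenever $\Psi$ is holomorphic there with nonnegative real part. Take $z=x^a$ and $z'=x'^a$. By the Schur product theorem, the continuous kernel $(K(x,1)+K(x',1))\mathcal G(x,x')$ is positive semidefinite. Its integral against $\mu\otimes\mu$ is $2I_1(\mu)$, so $I_1(\mu)\ge0$.

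### 3.4 Class (B)

Now $K(x,1)=2+x^{-a}+x^a$, so
$$I_1(\mu)=2\langle Wh^2\rangle+\langle Whh_-\rangle+\langle Whh_+\rangle. \tag{11}$$
We use that $\Gamma>7/8$ on $(0,\infty)$; its minimum is $0.8856\ldots$. We also use
$$p^a\ell\le1,\qquad 1-\ell\le\min(p,1)\le p^a,$$
which follow from $e^p-1\ge\max(p,p^2)$ and $\ell\ge e^{-p}$.

**The term $h_-$.** Keep $b=a$ and choose $\theta=2/(n+1)$ in (10). For $n\ge2$,
$$L_n:=\Lambda_n(1)=\frac1{n-1}-\frac1{(n+1)(n-1)^2},\qquad\Lambda_n(0)=-\frac n{n^2-1}\ge-L_n .$$
By concavity, $\Lambda_n(\xi)\ge(2\xi-1)L_n$ on $[0,1]$.

Let $\rho_n^*$ be the Taylor coefficients of $(1-u)^{-1/2}$. Then $\rho_n\ge2(1-a)\rho_n^*$ for $n\ge1$. Moreover
$$\sum_{n\ge2}\frac{\rho_n^*}{n-1}=\int_0^1\frac{(1-u)^{-1/2}-1-u/2}{u^2}\,du=\tfrac12+\log2>1.19,$$
$$\sum_{n\ge2}\frac{\rho_n^*}{(n+1)(n-1)^2}\le\frac18+\frac5{64}\Big(\frac{\pi^2}6-1\Big)<0.18 .$$
Thus $\Sigma:=\sum_{n\ge2}\rho_nL_n\ge2(1-a)$. In (9), drop $P_1$, multiply the other $P_n\ge0$ by $2(1-a)/\Sigma\le1$, and apply (10). This gives
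$$\Gamma(a)\langle Whh_-\rangle\ge\big\langle\omega\big[(3-4a)\xi-2(1-a)\big]A^2\big\rangle .$$
Since $2\xi\ge\frac32-\delta-\ell+a$, the square bracket is at least
$$\tfrac14(1-2a)(1+4a)-\tfrac12(3-4a)(\delta+\ell).$$
For small $\delta$ this is at least $-\frac12(3-4a)\ell$. Also $\omega\ell\le W$.

Integrating $\partial(WA^2)$ gives $\langle WhA\rangle=\langle W(a+\tau/2)A^2\rangle$. As $\tau\ge\frac12-\delta$, Cauchy–Schwarz yields the Hardy inequality
$$\langle WA^2\rangle\le16(1+4a-2\delta)^{-2}\langle Wh^2\rangle .$$
Therefore, for small $\delta$,
$$\langle Whh_-\rangle\ge-\frac{8a(3-4a)}{\Gamma(1+a)(1+4a-2\delta)^2}\langle Wh^2\rangle\ge-\tfrac97\langle Wh^2\rangle. \tag{12}$$
The last step uses $\Gamma>7/8$ and $9(1+4a)^2-64a(3-4a)=(20a-3)^2\ge0$.

**The term $h_+$.** Now take $b=-a$ in the definitions of $\omega,\xi,A,G_n,\rho_n$. From $x^a=\frac a{\Gamma(1-a)}\int_0^\infty e_q(x)q^{-1-a}dq$ and $e_pe_q=e_p+e_q-e_{p+q}$ we get
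$$\begin{aligned}\frac{\Gamma(1-a)}a\,h_+(p)&=\int_0^\infty\frac{h(q)}{q^{1+a}}\,dq+\int_p^\infty\frac{h(p)-h(q)}{(q-p)^{1+a}}\,dq\\&=p^{-a}\Big[A+\frac ha+\sum_{n\ge1}\rho_n\Big(\frac h{n+a}-G_n\Big)\Big].\end{aligned}$$
Integration by parts gives $h/(n+a)-G_n=O(n^{-2}\min(p,1))$, so we may again integrate term by term. Here $0\le\xi\le1-a-\ell/2$. By (6), $\langle\omega hA\rangle\ge0$ and
$$\langle\omega hG_n\rangle=\big\langle\omega\big(2hG_n-(n-\xi)G_n^2\big)\big\rangle\le\Big\langle\frac{\omega h^2}{n-\xi}\Big\rangle .$$
Hence $\langle Whh_+\rangle\ge\frac a{\Gamma(1-a)}\langle\omega\,\Theta(\xi)h^2\rangle$, where
$$\Theta(\xi)=\frac1a+\sum_{n\ge1}\rho_n\Big(\frac1{n+a}-\frac1{n-\xi}\Big).$$
This function is concave and decreasing on $[0,1)$. For $\xi>0$, the difference form of (8) gives $\Theta(\xi)=-1/\xi-\operatorname{Beta}(-\xi,-a)$. In particular
$$\Theta(1-a)=-\frac1{1-a},\qquad\Theta(\tfrac12-a)=\frac1{\frac12-a}\Big(\frac{\Gamma(\frac12+a)\Gamma(1-a)}{2a\sqrt\pi}-1\Big)\ge0 .$$
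To check the sign, note that the gamma quotient equals $1$ at $a=\frac12$. With $\psi=\Gamma'/\Gamma$, its logarithmic derivative on $(0,\frac12]$ is at most $\psi(1)-\psi(\frac12)-2=2\log2-2<0$.

Since $1-a-\ell/2=\ell(\frac12-a)+(1-\ell)(1-a)$, monotonicity and concavity give
$$\Theta(\xi)\ge-\frac{1-\ell}{1-a}\ge-\frac{p^a}{1-a}.$$
Therefore
$$\langle Whh_+\rangle\ge-\frac a{\Gamma(2-a)}\langle Wh^2\rangle\ge-\tfrac47\langle Wh^2\rangle. \tag{13}$$
Inserting (12) and (13) in (11) proves Proposition 5. ∎

## 4. Proof of Theorem 1

Let $w_0=p^{a-2}$. In class (B) we also use $w_1=p^{-3/2}\min(p^\delta,p^{-\delta})$. Proposition 5 applies to these weights. Since $\kappa+a<1$, and $\kappa=\frac12$ in class (B), each satisfies
$$\int_0^\infty\min(p,p^\kappa)\,w\,dp<\infty. \tag{14}$$
Put $\|u\|_w^2=\langle wu^2\rangle$, so that $d(f,g)=\|\mathcal Bf-\mathcal Bg\|_{w_0}$.

**Proposition 6.** *Let $w$ be one of these weights. Let $f,g$ be solutions with $[f_0],[g_0]<\infty$ and source terms $S_f,S_g$ in (5). Put $h_t=\mathcal B(f_t-g_t)$. Then*
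$$\|h_t\|_w^2+c\int_0^t\big\langle w\,\mathcal B(f_r+g_r)\,h_r^2\big\rangle dr\le\|h_0\|_w^2+2\int_0^t\big\langle w|h_r||S_f-S_g|\big\rangle dr<\infty, \tag{15}$$
*where $c=0$ in class (H) and $c=\frac17$ in class (B).*

*Proof.* Put $\mu_r=f_r-g_r$ and $\nu_r=f_r+g_r$. By (5) and the symmetry of $Q$,
$$h_t^2+2\int_0^th_rQ(\mu_r,\nu_r)\,dr=h_0^2+2\int_0^th_r(S_f-S_g)\,dr .$$
For $r\le t$, Lemmas 3 and 4 give $\mathcal B\nu_r\le C\min(p,p^\kappa)$ and $Q(\nu_r,\nu_r)\le Cp$. By (14), every term is absolutely integrable against $w\,dp/p$, and $\int I_y(|\mu_r|)\,\nu_r(dy)<\infty$. Fubini's theorem gives
$$2\langle w\,h_rQ(\mu_r,\nu_r)\rangle=\int I_y(\mu_r)\,\nu_r(dy).$$
Now apply Proposition 5 for $\nu_r$-almost every $y$. ∎

**Parts 1 and 2.** Part 2 is (15) with $w=w_0$ and $S_f=S_g$, started from an arbitrary time. In particular there is at most one pure flux solution with $f_0=0$. Every profile is the value at $t=1$ of such a solution, and a profile exists by [FFV]. This proves part 1.

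**Part 3.** By Lemma 4, $[\phi]<\infty$ and $\sup_{r\ge1}[f_r]<\infty$. Fix $t\ge1$ and put $R=t^\beta$, so that $R^{1-\kappa}=t$.

Compare the solutions $r\mapsto D_Rf_{tr}$ and $r\mapsto F_r$ on $1/t\le r\le1$. They start at $D_Rf_1$ and $D_R\phi$, and end at $\tilde f_t$ and $\phi$. Their masses are at most $M+1$, so $|h_r|\le C\min(p,p^\kappa)$ with $C$ independent of $t$. Thus (15) gives
$$d(\tilde f_t,\phi)^2\le R^{2\kappa+a-2}d(f_1,\phi)^2+C\int_0^\infty\min(p,p^\kappa)\Big(1-\frac{S(p/R)}{p/R}\Big)p^{a-2}dp .$$
Both terms tend to zero, the second by (14) and dominated convergence.

If $\int x^2\eta<\infty$, then $1-S(q)/q\le C\min(q,1)$. Since $0<\kappa+a<1$, the right side is then at most $CR^{\kappa+a-1}=Ct^{-1+a\beta}$. This is the stated rate.

By Lemma 3 and Fatou's lemma, every vague limit point of $\tilde f_t$ has the same transform as $\phi$. Hence $\tilde f_t\to\phi$ vaguely. Finally, $\int x\tilde f_t\le1+M/t$ and $\int x\phi=1$. So no mass escapes, and $x\tilde f_t\to x\phi$ against bounded continuous functions. ∎

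## 5. Proof of Theorem 2

Here $\kappa=\frac12$ and $\beta=2$. We use the weight $w_1$ and write $\|\cdot\|=\|\cdot\|_{w_1}$. Note that $\langle p^{3/2}w_1\rangle<\infty$.

### Step 1: at most one stationary solution

Since $K\ge4$, a stationary solution satisfies $2(\mathcal Bf)^2\le Q(f,f)\le p$, so $[f]\le1$.

Let $f,g$ be stationary with the same source, and put $\mu=f-g$ and $\nu=f+g$. Then $Q(\mu,\nu)=0$. Also $\mathcal B\nu\;Q(\nu,\nu)\le Cp^{3/2}$, which justifies Fubini's theorem in
$$0=2\langle w_1\,\mathcal B\mu\;Q(\mu,\nu)\rangle=\int I_y(\mu)\,\nu(dy)\ge\tfrac17\big\langle w_1\,\mathcal B\nu\,(\mathcal B\mu)^2\big\rangle .$$
Hence $f=g$.

For $|b|<\frac12$ we have $\mathcal B[x^{b-3/2}]=-\Gamma(b-\frac12)p^{1/2-b}$. By the reflection formula,
$$Q(f_*,f_*)=c_*^2\big[\Gamma(-\tfrac12)^2+\Gamma(a-\tfrac12)\Gamma(-a-\tfrac12)\big]p=p .$$
So $f_*$ is the stationary pure flux solution.

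### Step 2: convergence

Let $f$ be a solution. After a time shift by one, which does not affect the assertions, $[f_t]\le N$ for all $t\ge0$. In this step constants depend only on $a$ and $N$. By (5) and Lemma 3,
$$|B_{t+T}-B_t|\le C\min(Tp,\sqrt p). \tag{16}$$
Using $w_1\le p^{\delta-3/2}$ and substituting $p=q/T^2$, we get
$$E(t,T):=\|B_{t+T}-B_t\|^2\le CT^{1-2\delta}.$$
Put $V_t=B_t^{3/2}$. Then $\|V_t\|\le C$ and
$$|V_{t+T}-V_t|^2\le\tfrac94(B_t+B_{t+T})|B_{t+T}-B_t|^2 .$$
Apply (15) to $f_t$ and $f_{t+T}$. It shows that $E(t,T)$ is nonincreasing in $t$, and that
$$\int_0^\infty\|V_{t+T}-V_t\|^2dt\le CT^{1-2\delta}. \tag{17}$$
Splitting the $p$-integral at any $P\ge1$ also gives
$$\|V_{t+T}-V_t\|^2\le CP^{1/2}E(t,T)+CP^{-\delta}. \tag{18}$$
In particular $t\mapsto V_t$ is uniformly continuous.

Let $\bar V_T(t)=T^{-1}\int_t^{t+T}V_r\,dr$. By Cauchy–Schwarz and (17),
$$\|\bar V_{2T}(t)-\bar V_T(t)\|\le\Big(\frac1{4T}\int_t^\infty\|V_{r+T}-V_r\|^2dr\Big)^{1/2}\le CT^{-\delta}.$$
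The middle expression tends to zero as $t\to\infty$.

Fix $T$ and sum this estimate over $T,2T,4T,\dots$. It follows that $\bar V_{2^kT}(t)$ converges as $k\to\infty$. The limit does not depend on $t$, because $V$ is bounded. By dominated convergence in the sum, $\bar V_T(t)$ tends to the same limit as $t\to\infty$.

By uniform continuity, $\sup_t\|V_t-\bar V_T(t)\|\to0$ as $T\to0$. Hence $V_t$ converges to some $V_\infty$, all the limits above equal $V_\infty$, and
$$\|\bar V_T(t)-V_\infty\|\le CT^{-\delta}\qquad(t\ge0,\ T>0). \tag{19}$$

By Lemma 3, $f_t$ converges vaguely to the measure $f_\infty$ with $(\mathcal Bf_\infty)^{3/2}=V_\infty$, and $Q(f_t,f_t)\to Q(f_\infty,f_\infty)$. Dividing (5) by $t$ and letting $t\to\infty$ gives $Q(f_\infty,f_\infty)=S$. This proves part 2.

It remains to prove existence in part 1. By [FLNV1], under (1) a stationary solution exists when $j=0$ and $\eta$ is a finite measure with compact support in $(0,\infty)$. For any source, $S$ is a pointwise limit of the functions $S_n$ of such sources: truncate $\eta$, and replace $j$ and the discarded mass by an atom at $1/n$. The corresponding stationary solutions satisfy $[f_n]\le1$. By Lemma 3, a vague limit point solves $Q(f,f)=S$.

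### Step 3: the power law

We have $z^{-1/2}\int_{(0,z]}xg=\int_{(0,1]}x\,D_zg$ and $\int_0^1xf_*=2c_*$. By Lemma 3 it suffices to prove $D_zg\to f_*$ vaguely in each case.

For $g=\phi$, we have $D_z\phi=F_{z^{-1/2}}$. This tends to $f_*$ as $z\to0$, by Steps 1 and 2.

For $g=f_\infty$, we have $Q(D_zf_\infty,D_zf_\infty)=S_z\to p$ as $z\to\infty$. Lemma 3 and Step 1 give $D_zf_\infty\to f_*$.

For the third case, let $z_n\to\infty$ and $r_n=t_n/\sqrt{z_n}\to\infty$. The solutions $f^n_r=D_{z_n}f_{\sqrt{z_n}\,r}$ satisfy the estimates of Step 2 uniformly in $n$. We mark their quantities by a superscript $n$, and those of $F$ by a superscript $F$.

By Theorem 1, $f^n_r\to F_r$ vaguely for each $r>0$. Monotonicity of $E$, (16) and dominated convergence give
$$\limsup_nE^n(r_n,T)\le\lim_nE^n(r,T)=E^F(r,T).$$
The right side tends to zero as $r\to\infty$, by (16) and $F_r\to f_*$. So $E^n(r_n,T)\to0$ for every $T$.

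By (18) and bounded convergence, $\|V^n_{r_n}-\bar V^n_T(r_n)\|\to0$ for every $T$. Using (19) and letting $T\to\infty$, we obtain $\|V^n_{r_n}-V^n_\infty\|\to0$.

By the second case and dominated convergence, $V^n_\infty=(\mathcal BD_{z_n}f_\infty)^{3/2}$ tends to $(\mathcal Bf_*)^{3/2}$ in norm. Lemma 3 now gives $D_{z_n}f_{t_n}=f^n_{r_n}\to f_*$. ∎

### Sharpness of $a<1/2$

Suppose that $\phi$ is a profile for $(x^a+y^a)(x^{-a}+y^{-a})$ with $a\ge\frac12$. Identity (4) holds for any nonnegative symmetric kernel. Since $zk_p(z)\le p$, equation (3) shows that $Q(\phi,\phi)$ is finite. The probability densities $k_p/p$ concentrate at $0$ as $p\to\infty$, so (3) also gives
$$\liminf_{p\to\infty}Q(\phi,\phi)(p)/p\ge1 .$$

Put $B_\pm=\mathcal B[x^{\pm a}\phi]$. By Cauchy–Schwarz, $B_+B_-\le Q(\phi,\phi)\le2B_+B_-$. Thus $B_\pm$ are finite, which gives $\int_0^1x^{1-a}\phi<\infty$ and $\int_1^\infty x^a\phi<\infty$. Since $a\ge1-a$, we get $\int x^a\phi<\infty$, so $B_+$ is bounded. But $B_-(p)=o(p)$ by dominated convergence. Hence $Q(\phi,\phi)=o(p)$, a contradiction.
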